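\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath, amssymb, eucal, enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newtheorem{ex}[thm]{Example}
\newenvironment{example}{\begin{ex}\rm}{\end{ex}}

\newcommand{\CB}{\mathcal{B}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\KH}{\mathfrak{H}}
\newcommand{\KI}{\mathfrak{I}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\KL}{\mathfrak{L}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}
\title[Property $(T)$ for reduced and exotic group $C^*$-algebras]{Property $(T)$ for reduced and exotic $C^*$-algebras of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

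\begin{abstract}
We determine all locally compact groups $G$ whose reduced $C^*$-algebra has Property $(T)$. This happens if and only if $G$ has Property $(T)$ or the amenable radical of $G$ is not open, and $C^*_r(G)$ then has strong Property $(T)$. Bekka and Ng had treated the strong property for IN-groups, and the case where $C^*_r(G)$ is nuclear. More generally, let $A$ be a quotient of $C^*(G)$ whose representations are stable under tensoring with arbitrary unitary representations of $G$. We prove that $A$ has (strong) Property $(T)$ if and only if $G$ has Property $(T)$ or $A$ has no tracial state. We also give a separable $C^*$-algebra with neither tracial states nor Property $(T)$, and a unital $C^*$-algebra with Property $(T)$ but without strong Property $(T)$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\label{S0}

Kazhdan's Property $(T)$ (see \cite{Kaz} and \cite{BHV}) has a counterpart for operator algebras, in which unitary representations are replaced by Hilbert bimodules and invariant vectors by central ones. It is due to Connes and Jones \cite{CJ} for von Neumann algebras and to Bekka \cite{B} for unital $C^*$-algebras. Leung and Ng \cite{LN} added a strong version, and Ng \cite{Ng-T} extended both notions to non-unital $C^*$-algebras; the definitions are given in Section~\ref{S1}.

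For a countable discrete group, Property $(T)$ can be read off from either the full or the reduced $C^*$-algebra (see \cite{B}). For a locally compact group $G$, Property $(T)$ passes from $G$ to both algebras, in the strong form (see \cite[Proposition 4.1]{Ng-T}). Bekka and Ng \cite{BN} proved the converse for $C^*(G)$. For $C^*_r(G)$, they obtained two partial results, which point in opposite directions.
\begin{itemize}
\item If $G$ is an IN-group (that is, the identity has a compact conjugation invariant neighborhood), then \emph{strong} Property $(T)$ of $C^*_r(G)$ is equivalent to Property $(T)$ of $G$ (see \cite[Theorem 6]{BN}). They left open whether the word ``strong'' can be removed (see \cite[Remark 13(i)]{BN}).
\item If $G$ is non-amenable and $C^*_r(G)$ is nuclear, then $C^*_r(G)$ has strong Property $(T)$, whether or not $G$ has Property $(T)$ (see \cite[Theorem 3]{BN}).
\end{itemize}

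Our first theorem settles the problem for all locally compact groups. The \emph{amenable radical} $R(G)$ of $G$ is its largest amenable closed normal subgroup.

\begin{thm}
\label{thm:red}
Let $G$ be a locally compact group.

\noindent
(a) The following statements are equivalent.
\begin{enumerate}
\item $C^*_r(G)$ has Property $(T)$;
\item $C^*_r(G)$ has strong Property $(T)$;
\item $G$ has Property $(T)$, or $R(G)$ is not open in $G$.
\end{enumerate}

\noindent
(b) Let $H$ be a closed subgroup of $G$, and assume that $G$ is $\sigma$-compact or that $H$ is normal. Then $\big(C^*_r(G),C^*_r(H)\big)$ has Property $(T)$ (equivalently, strong Property $(T)$) if and only if $(G,H)$ has Property $(T)$ or $R(G)$ is not open.
\end{thm}

The amenable radical enters through a theorem of Kennedy and Raum \cite[Theorem 1]{KR}, obtained earlier for compactly generated groups by Forrest, Spronk and Wiersma \cite{FSW}:
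\begin{equation}\label{eqt:KR}
C^*_r(G)\text{ has a tracial state}\quad\Longleftrightarrow\quad R(G)\text{ is open in }G.
\end{equation}
The reduced $C^*$-algebra of an IN-group has a tracial state, while a nuclear $C^*_r(G)$ has one only if $G$ is amenable (see \cite[Theorem 8]{Ng-amen}). Thus, the two results above are instances of Theorem~\ref{thm:red}, and the word ``strong'' can indeed be removed from the first one.

\begin{example}
\label{Exa}
(i) The group $G=\BR^2\rtimes SL_2(\BZ)$ is neither amenable nor an IN-group. It has the open amenable normal subgroup $\BR^2$, and its quotient $SL_2(\BZ)$ does not have Property $(T)$. Hence, $C^*_r(G)$ does not have Property $(T)$.

\noindent
(ii) If $G$ is non-discrete and $R(G)$ is trivial, then $C^*_r(G)$ has strong Property $(T)$. This covers all non-discrete, non-amenable, topologically simple groups.

\noindent
(iii) Let $F$ be a subgroup of order two of $\Gamma=PSL_2(\BZ)$. Let $G$ be the group of sequences in $\Gamma$ with almost all terms in $F$, topologized so that $\prod_k F$ is a compact open subgroup. As $R(\Gamma)$ is trivial, $R(G)$ meets each copy of $\Gamma$ trivially, and therefore centralizes it. So, $R(G)$ is trivial and $C^*_r(G)$ has strong Property $(T)$. On the other hand, $U_n:=\prod_{k>n}F$ is normal in $\Gamma^n\times U_n$, and the normalized characteristic functions of the $U_n$ are almost invariant for the conjugation representation on $L^2(G)$. The proof of \cite[Theorem 3]{BN}, which rules out such vectors, therefore does not extend to this group.
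\end{example}

The only feature of $C^*_r(G)$ that we use, besides \eqref{eqt:KR}, is Fell's absorption principle. Let us call a non-zero quotient $A$ of $C^*(G)$ \emph{absorbing} if $\pi\otimes\sigma$ factors through $A$ whenever $\pi$ and $\sigma$ are unitary representations of $G$ and $\pi$ factors through $A$. These quotients were studied by Kaliszewski, Landstad and Quigg \cite{KLQ}. They include $C^*(G)$, $C^*_r(G)$ and the exotic algebras $C^*_{L^p}(G)$, $2<p<\infty$, which go back to Brown and Guentner \cite{BG}.

For a closed subgroup $H$ of $G$, we write $A_H$ for the image of $C^*(H)$ in the multiplier algebra $M(A)$. Thus, $A_G=A$, and $A_H=C^*_r(H)$ when $A=C^*_r(G)$. We say that $(G,H)$ has \emph{uniform Property $(T)$} if every net of normalized continuous positive definite functions on $G$ which tends to $1$ uniformly on compact sets does so uniformly on $H$. This is the definition of relative Property $(T)$ used by Cornulier \cite{Cor}. It implies the usual one, and is equivalent to it when $G$ is $\sigma$-compact or $H$ is normal (see \cite{Jol}).

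\begin{thm}
\label{thm:main}
Let $G$ be a locally compact group, $H$ a closed subgroup of $G$ and $A$ an absorbing quotient of $C^*(G)$.

\noindent
(a) If $A$ has no tracial state, then there is a strictly compact subset $K$ of the unit ball of $M(A)$ such that
$$\sup_{x\in K}\|x\cdot\xi-\xi\cdot x\|\geq\frac18$$
for every unit vector $\xi$ in every non-degenerate Hilbert $^*$-bimodule over $A$. In particular, $(A,A_H)$ has strong Property $(T)$.

\noindent
(b) If $A$ has a tracial state, then $(A,A_H)$ has strong Property $(T)$ if and only if $(G,H)$ has uniform Property $(T)$.

\noindent
(c) Assume that $A$ has a tracial state, and that $G$ is $\sigma$-compact or $H$ is normal. Then $(A,A_H)$ has Property $(T)$ (equivalently, strong Property $(T)$) if and only if $(G,H)$ has Property $(T)$.

\noindent
(d) $A$ has Property $(T)$ (equivalently, strong Property $(T)$) if and only if $G$ has Property $(T)$ or $A$ has no tracial state.
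\end{thm}

For $A=C^*(G)$, Item (d) is \cite[Theorem 1(b)]{BN}. The main difficulty lies in Item (a). For a \emph{unital} $C^*$-algebra, it is well known that the absence of tracial states implies strong Property $(T)$ (see \cite[Remark 17]{B} and \cite[Proposition 5.2]{LN}): the states defined by almost central unit vectors accumulate at a tracial state. Without a unit, these states may tend to zero. The following result gives a way around this.

\begin{thm}
\label{thm:traceless}
Let $A$ be a $\sigma$-unital $C^*$-algebra with no tracial state and no non-zero unital quotient. Then no non-degenerate Hilbert $^*$-bimodule over $A$ has an almost-$\KK_A$-central net of unit vectors. In particular, $A$ has strong Property $(T)$.
\end{thm}

The hypotheses on traces and quotients are familiar from the study of stable $C^*$-algebras; compare the description of property (S) by Ortega, Perera and R{\o}rdam \cite[Proposition 4.5]{OPR}. We will see that, for an absorbing quotient of $C^*(G)$, the first one implies the second.

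Finally, we show that the equivalences in Theorem~\ref{thm:main}(d) are special to group $C^*$-algebras. Item (b) below answers a question raised by Leung and Ng in \cite[Section 2]{LN}.

\begin{prop}
\label{prop:examples}
(a) There is a separable nuclear $C^*$-algebra which has no tracial state and does not have Property $(T)$.

\noindent
(b) There is a separable unital $C^*$-algebra which has Property $(T)$ but not strong Property $(T)$.
\end{prop}

Section~\ref{S1} contains the definitions and a criterion for Property $(T)$ of pairs of groups. Sections~\ref{S2} and \ref{S3} provide the tools for the case without tracial states, and Section~\ref{S4} the bimodule needed in the tracial case. The results stated above are proved in Section~\ref{S5}.

\section{Property $(T)$ for pairs of $C^*$-algebras and pairs of groups}
\label{S1}

Let $A$ be a $C^*$-algebra. A \emph{non-degenerate Hilbert $^*$-bimodule} over $A$ is a Hilbert space $\KH$ with a non-degenerate $^*$-representation and a non-degenerate $^*$-anti-representation of $A$ which commute. Both actions extend to $M(A)$. States of $A$ are also extended to $M(A)$, and the extensions are strictly continuous on bounded sets. If $K\subseteq M(A)$ is strictly compact, then $K$ is bounded, and $Ka$ and $aK$ are norm-compact for every $a\in A$.

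Following \cite{Ng-T}, a net $(\xi_i)_{i\in\KI}$ in $\KH$ is \emph{almost-$\KK_A$-central} if
$$\sup_{x\in K}\|x\cdot\xi_i-\xi_i\cdot x\|\to_i0$$
for all strictly compact $K\subseteq M(A)$. Let $B\subseteq M(A)$ be a non-degenerate $C^*$-subalgebra, meaning that its approximate identities tend strictly to $1$. Denote by $\KH^B$ the space of all $\xi\in\KH$ with $b\cdot\xi=\xi\cdot b$ for $b\in B$, and by $P^B$ the projection onto it. The pair $(A,B)$ has \emph{Property $(T)$} if $\KH^B\neq\{0\}$ whenever $\KH$ has an almost-$\KK_A$-central net $(\xi_i)_{i\in\KI}$ of unit vectors. It has \emph{strong Property $(T)$} if $\|\xi_i-P^B\xi_i\|\to_i0$ for all such nets. For $B=A$, one speaks of (strong) Property $(T)$ of $A$. When $A$ is unital, the strict topology is the norm topology, and one recovers the notions of \cite{B} and \cite{LN}.

Now let $G$ be a locally compact group and $H$ a closed subgroup. A net $(\xi_i)_{i\in\KI}$ of unit vectors in a unitary representation $(\pi,\KH_\pi)$ of $G$ is \emph{almost-invariant} if $\|\pi(s)\xi_i-\xi_i\|\to_i0$ uniformly for $s$ in compact sets. The pair $(G,H)$ has \emph{Property $(T)$} if every representation with such a net has a non-zero $H$-invariant vector. The projection $P^H$ onto the $H$-invariant vectors satisfies
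\begin{equation}\label{eqt:hull}
\|\xi-P^H\xi\|\leq\sup_{h\in H}\|\pi(h)\xi-\xi\|\leq2\|\xi-P^H\xi\|\qquad(\xi\in\KH_\pi),
\end{equation}
because $P^H\xi$ lies in the closed convex hull of $\pi(H)\xi$. By the GNS construction and \eqref{eqt:hull}, uniform Property $(T)$ says exactly that $\|\xi_i-P^H\xi_i\|\to_i0$ for every almost-invariant net of unit vectors.

Let $A$ be a quotient of $C^*(G)$. We denote by $s\mapsto u_s$ the canonical strictly continuous homomorphism from $G$ to the unitary group of $M(A)$, and we put $u(f):=\int_Gf(s)u_s\,ds$ for $f\in L^1(G)$. A non-degenerate Hilbert $^*$-bimodule $\KH$ over $A$ carries the \emph{conjugation representation}
$$c_\KH(s)\xi:=u_s\cdot\xi\cdot u_s^*\qquad(s\in G,\ \xi\in\KH).$$
The following lemma is essentially contained in \cite[Proposition 4.1]{Ng-T}.

\begin{lem}
\label{lem:conj}
Let $A$ be a quotient of $C^*(G)$.

\noindent
(a) For $\KH$ as above, $\KH^{A_H}$ is the space of $c_\KH(H)$-invariant vectors.

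\noindent
(b) If $(G,H)$ has uniform Property $(T)$, then $(A,A_H)$ has strong Property $(T)$.
\end{lem}
\begin{proof}
(a) A vector commuting with all $u_h$, $h\in H$, commutes with $A_H$, by integration. Conversely, each $u_h$ is the strict limit of a bounded net in $A_H$.

\noindent
(b) If $Q\subseteq G$ is compact, then $\{u_s:s\in Q\}$ is strictly compact. So, an almost-$\KK_A$-central net of unit vectors is almost-invariant for $c_\KH$, and Item (a) applies.
\end{proof}

We will detect Property $(T)$ through finite dimensional subrepresentations, as in the work of Bekka and Valette \cite{BV} and of Jolissaint \cite{Jol}. We include the argument, in order to cover groups which are not $\sigma$-compact. It rests on the following fact (see \cite[Theorem 2.2.3]{Cor}): if $G$ is $\sigma$-compact and every continuous conditionally negative definite function on $G$ is bounded on $H$, then $(G,H)$ has uniform Property $(T)$.

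\begin{lem}
\label{lem:fd}
Assume that $G$ is $\sigma$-compact or that $H$ is normal. If every unitary representation of $G$ with an almost-invariant net of unit vectors has a non-zero finite dimensional $H$-invariant subspace, then $(G,H)$ has uniform Property $(T)$.
\end{lem}
\begin{proof}
Let $G$ be $\sigma$-compact. Suppose that $\psi$ is a continuous conditionally negative definite function with $\psi(h_n)\to\infty$ for some sequence $(h_n)$ in $H$. By Schoenberg's theorem, $e^{-\psi/k}$ is positive definite for $k\geq1$. Let $\pi$ be the direct sum of the corresponding GNS representations; their cyclic vectors form an almost-invariant sequence. As $\psi^{1/2}$ is symmetric and subadditive, $\psi(t^{-1}h_ns)\to\infty$ for all $s,t\in G$. Hence, $\pi(h_n)\to0$ weakly, and $\pi$ has no non-zero finite dimensional $H$-invariant subspace. This contradiction proves the claim, by the fact quoted above.

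Now let $H$ be normal. Note that a non-zero finite dimensional $H$-invariant subspace of a direct sum projects onto such a subspace in one of the summands. The representation $\bigoplus_L\ell^2(G/L)$, where $L$ runs over the $\sigma$-compact open subgroups, has an almost-invariant net. So, some $\ell^2(G/L)$ has a non-zero finite rank projection $P$ commuting with $H$. The function $y\mapsto\|P\delta_y\|^2$ on $G/L$ is non-zero, summable and $H$-invariant. Therefore, $H$ has a finite orbit in $G/L$, and it follows that $H$ is $\sigma$-compact.

Suppose that $(G,H)$ does not have uniform Property $(T)$. Then neither does $(L,H)$, for any $\sigma$-compact open subgroup $L\supseteq H$. By the first case, $L$ has a representation $\pi_L$ with an almost-invariant net and with no non-zero finite dimensional $H$-invariant subspace. The induced representation $\Ind_L^G\pi_L$ has no such subspace either, since its restriction to $H$ is a direct sum of representations $h\mapsto\pi_L(s^{-1}hs)$, $s\in G$. However, every compact subset of $G$ lies in one of these subgroups $L$, and $(\Ind_L^G\pi_L)|_L$ contains $\pi_L$. Thus, $\bigoplus_L\Ind_L^G\pi_L$ has an almost-invariant net, contrary to the assumption.
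\end{proof}

\section{Multipliers of $C^*$-algebras without tracial states}
\label{S2}

We write $[x^*,x]:=x^*x-xx^*$. Let us say that a non-zero $C^*$-algebra $A$ is \emph{uniformly traceless} if there is a strictly compact subset $K$ of the unit ball of $M(A)$ such that, for every state $\varphi$ of $A$, some $x\in K$ satisfies
$$\varphi([x^*,x])\geq1/4.$$
The constant is fixed so that the property passes to infinite direct sums.

\begin{lem}
\label{lem:perm}
(a) If $A$ is uniformly traceless, then there is a strictly compact subset $K'$ of the unit ball of $M(A)$ with $\sup_{x\in K'}\|x\cdot\xi-\xi\cdot x\|\geq1/8$ for every unit vector $\xi$ in every non-degenerate Hilbert $^*$-bimodule over $A$.

\noindent
(b) A $c_0$-direct sum of uniformly traceless $C^*$-algebras is uniformly traceless.

\noindent
(c) If $A$ has a uniformly traceless non-degenerate $C^*$-subalgebra $B$, then $A$ is uniformly traceless.
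\end{lem}
\begin{proof}
(a) Let $\varphi$ be the state $a\mapsto\langle a\cdot\xi,\xi\rangle$. For a contraction $x\in M(A)$, one has $\langle x\cdot\xi,\xi\cdot x\rangle=\langle\xi\cdot x^*,x^*\cdot\xi\rangle$, as the two actions commute. Hence,
\begin{align*}
|\varphi([x^*,x])|&=\big|\langle x\cdot\xi,\,x\cdot\xi-\xi\cdot x\rangle+\langle\xi\cdot x^*-x^*\cdot\xi,\,x^*\cdot\xi\rangle\big|\\
&\leq\|x\cdot\xi-\xi\cdot x\|+\|x^*\cdot\xi-\xi\cdot x^*\|,
\end{align*}
and we may take $K':=K\cup K^*$.

\noindent
(b) Let $A=\bigoplus_jA_j$, with corresponding sets $K_j\subseteq M(A_j)$. On the unit ball of $M(A)=\prod_jM(A_j)$, the strict topology is the product of the strict topologies. So, $K:=\prod_jK_j$ is strictly compact. A state of $A$ has the form $\varphi=\sum_jt_j\varphi_j$, where $\varphi_j$ is a state of $A_j$, $t_j\geq0$ and $\sum_jt_j=1$. Choose $x_j\in K_j$ with $\varphi_j([x_j^*,x_j])\geq1/4$. Then $x:=(x_j)_j$ satisfies $\varphi([x^*,x])\geq1/4$.

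\noindent
(c) The inclusion of $B$ in $A$ extends to a unital embedding of $M(B)$ in $M(A)$, which is strictly continuous on bounded sets, and states of $A$ restrict to states of $B$. Thus, a set which works for $B$ works for $A$.
\end{proof}

The next lemma shows that the absence of traces can be witnessed arbitrarily far out in $A$. It is here that unital quotients have to be excluded. Passing through proper infiniteness in the bidual is a standard device (compare \cite{Haa}), and we refer to \cite[Chapter V]{Tak} for the comparison theory of projections.

\begin{lem}
\label{lem:tail}
Let $A$ be a non-zero $C^*$-algebra with no tracial state and no non-zero unital quotient. Let $e,e'\in A$ be positive contractions with $e'e=e$, and set
$$D:=\{x\in A:ex=xe=0\}.$$
For every positive contraction $a\in D$ and every $\epsilon>0$, there is a finite set $F$ of contractions in $D$ such that
$$\max_{x\in F}\varphi([x^*,x])>\varphi(a)-\epsilon\qquad\text{for every state $\varphi$ of $A$}.$$
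\end{lem}
\begin{proof}
As $D$ is a hereditary $C^*$-subalgebra of $A$, its weak$^*$ closure in $A^{**}$ is $pA^{**}p$ for a projection $p$. Since $(1-e')A(1-e')\subseteq D$, we have $(1-e')^2\in pA^{**}p$, and so
\begin{equation}\label{eqt:support}
1-e'=p(1-e')p.
\end{equation}

We claim that $zp$ is an infinite projection for every non-zero central projection $z\in A^{**}$. Notice first that $z$ is infinite. Otherwise, $zA^{**}$ would have a normal tracial state, and this would give a tracial state of $A$. The elements of $zA^{**}$ whose left support is finite form a two-sided ideal, because finiteness is preserved by equivalence and by finite suprema. This ideal does not contain the unit $z$, so its norm closure $I$ is proper. If $zp$ were finite, \eqref{eqt:support} would give $z-ze'\in I$. The $^*$-homomorphism
$$A\to zA^{**}/I,\qquad b\mapsto zb+I$$
would then send $e'$ to the unit, and its range would be a non-zero unital quotient of $A$. This proves the claim.

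Thus, $p$ is properly infinite. Fix $n>1/\epsilon$ and choose $v_1,\dots,v_n\in pA^{**}p$ with $v_k^*v_k=p$ and $\sum_kv_kv_k^*\leq p$. Let $\varphi$ be a positive functional on $A$ of norm at most one. For some $k$, one has $\varphi(v_kv_k^*)<\epsilon$, and hence
$$\varphi([v_k^*,v_k])>\varphi(p)-\epsilon\geq\varphi(a)-\epsilon.$$
By Kaplansky's theorem, the unit ball of $D$ is strong$^*$ dense in that of $pA^{**}p$. So, there is a contraction $x\in D$ with $\varphi([x^*,x]-a)>-\epsilon$. For fixed $x$, this is a weak$^*$ open condition on $\varphi$. The positive functionals of norm at most one form a weak$^*$ compact set, and therefore finitely many $x$ suffice.
\end{proof}

We now assemble these finite sets into multipliers, by the familiar method of cutting an approximate identity into blocks.

\begin{prop}
\label{prop:unif}
A non-zero $\sigma$-unital $C^*$-algebra $A$ with no tracial state and no non-zero unital quotient is uniformly traceless.
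\end{prop}
\begin{proof}
By functional calculus on a strictly positive element, $A$ has an approximate identity $(f_k)_{k\geq1}$ of commuting positive contractions with $f_lf_k=f_k$ for $l>k$. Put $e_{-1}=e_0:=0$ and $e_1:=f_1$. We construct a subsequence $(e_n)_{n\geq1}$ of $(f_k)_{k\geq 1}$ and finite sets $F_n$ of contractions in $A$ such that, for $n\geq1$,
\begin{equation}\label{eqt:block}
e_{n-2}x=xe_{n-2}=0\quad\text{and}\quad e_{n+1}x=xe_{n+1}=x\qquad(x\in F_n),
\end{equation}
and such that every state $\varphi$ of $A$ satisfies
\begin{equation}\label{eqt:gain}
\max_{x\in F_n}\varphi([x^*,x])>\varphi(e_n-e_{n-1})-2^{-n-2}.
\end{equation}

Suppose that $e_1,\dots,e_n$ have been chosen. The positive contraction $a:=e_n-e_{n-1}$ is annihilated by $e_{n-2}$. Lemma~\ref{lem:tail}, with $e=e_{n-2}$, $e'=e_{n-1}$ and $\epsilon=2^{-n-3}$, gives a finite set $F$. Take $k$ so large that $f_k$ comes after $e_n$ and that $\|f_kxf_k-x\|\leq2^{-n-5}$ for all $x\in F$. Set
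$$F_n:=\{f_kxf_k:x\in F\}\quad\text{and}\quad e_{n+1}:=f_{k+1}.$$
Relation \eqref{eqt:block} holds because $f_k$ commutes with $e_{n-2}$. Relation \eqref{eqt:gain} holds because $\|[x^*,x]-[y^*,y]\|\leq4\|x-y\|$ for contractions $x$ and $y$.

Let $x\in F_n$ and $y\in F_m$, where $m\geq n+3$. By \eqref{eqt:block}, $e_{m-2}$ acts as a unit on $x$ and annihilates $y$, on both sides. Hence,
\begin{equation}\label{eqt:orth}
x^*y=xy^*=0.
\end{equation}
Consider the compact space $X:=\prod_{n\geq1}F_n$. For $\mathbf{x}=(x_n)_n\in X$ and $r\in\{0,1,2\}$, define
$$S_r(\mathbf{x}):=\sum_{n\equiv r\ (\mathrm{mod}\ 3)}x_n.$$
The partial sums are contractions, by \eqref{eqt:orth}. Moreover, $e_jx_n=x_ne_j=0$ whenever $n\geq j+2$. It follows that the series converges strictly to a contraction in $M(A)$, and that $e_jS_r(\mathbf{x})$ and $S_r(\mathbf{x})e_j$ depend on only finitely many coordinates of $\mathbf{x}$. So, $S_r:X\to M(A)$ is strictly continuous, and
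$$K:=S_0(X)\cup S_1(X)\cup S_2(X)$$
is a strictly compact subset of the unit ball of $M(A)$.

Let $\varphi$ be a state of $A$. For each $n$, choose $x_n\in F_n$ attaining the maximum in \eqref{eqt:gain}, and put $y_r:=S_r((x_n)_n)$. By \eqref{eqt:orth}, the elements $y_r^*y_r$ and $y_ry_r^*$ are the strict sums of the $x_n^*x_n$ and of the $x_nx_n^*$, respectively, over $n\equiv r$ (mod $3$). Therefore,
$$\sum_{r=0}^2\varphi([y_r^*,y_r])=\sum_{n\geq1}\varphi([x_n^*,x_n])\geq\lim_n\varphi(e_n)-\sum_{n\geq1}2^{-n-2}=\frac34.$$
One of the three terms on the left is at least $1/4$.
\end{proof}

\section{Tracial states on absorbing quotients of $C^*(G)$}
\label{S3}

Let $A$ be a quotient of $C^*(G)$. Through the formula $\varphi(s):=\varphi(u_s)$, the states of $A$ correspond to the normalized positive definite functions associated to the representations of $G$ which factor through $A$. A state is tracial if and only if this function is invariant under conjugation.

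Our aim is to bring absorbing quotients within the scope of Proposition~\ref{prop:unif}. We start with unital quotients, using the theorem of Gleason and Yamabe that a locally compact group without small subgroups is a Lie group (see \cite{MZ}).

\begin{prop}
\label{prop:unital}
If an absorbing quotient $A$ of $C^*(G)$ has a non-zero unital quotient, then $A$ has a tracial state.
\end{prop}
\begin{proof}
By the assumption, there is a non-zero unitary representation $(\pi,\KH_\pi)$ of $G$ which factors through $A$ and for which $\pi(A)$ contains the identity operator. Then $\pi(f)$ is invertible for some $f\in C_c(G)$, and the formula
\begin{equation}\label{eqt:norm-cont}
\pi(s)=\pi(\delta_s*f)\,\pi(f)^{-1}\qquad(s\in G)
\end{equation}
shows that $\pi$ is norm-continuous. We view $\pi$ as an injective norm-continuous representation of $G':=G/\ker\pi$.

A unitary $v$ with $\|v^n-1\|<1$ for all $n$ has spectrum $\{1\}$, so $v=1$. Hence, the neighborhood $\{s\in G':\|\pi(s)-1\|<1\}$ of the identity contains no non-trivial subgroup, and $G'$ is a Lie group (with any number of components). Applying \eqref{eqt:norm-cont} on $G'$, with a smooth bump function $f$ supported near the identity, we see that $\pi:G'\to\CB(\KH_\pi)$ is smooth for the norm. Its derivative is a linear map $d\pi$ from the Lie algebra $\mathfrak{g}$ of $G'$ to $\CB(\KH_\pi)$, with
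$$\pi(\exp Y)=e^{d\pi(Y)}\quad\text{and}\quad d\pi(\mathrm{Ad}(s)Y)=\pi(s)\,d\pi(Y)\,\pi(s)^*\qquad(Y\in\mathfrak{g},\ s\in G').$$
As $\pi$ is injective, so is $d\pi$. Thus, $Y\mapsto\|d\pi(Y)\|$ is an $\mathrm{Ad}(G')$-invariant norm on $\mathfrak{g}$, and
$$V:=\{\exp Y:\|d\pi(Y)\|\leq1\}$$
is a compact conjugation invariant neighborhood of the identity of $G'$. In particular, $G'$ is unimodular. If $\mu$ is a Haar measure on $G'$, then
$$\tau(s):=\mu(sV\cap V)/\mu(V)\qquad(s\in G')$$
is a normalized, conjugation invariant, positive definite function associated to the regular representation $\lambda_{G'}$.

By Fell's absorption principle for $G'$, the representation $\pi\otimes\lambda_{G'}$ is a multiple of $\lambda_{G'}$. Since $A$ is absorbing, $\lambda_{G'}$, viewed as a representation of $G$, factors through $A$. So, $\tau$ defines a tracial state of $A$.
\end{proof}

The algebra $A$ need not be $\sigma$-unital, and the next two lemmas deal with this. For an open subgroup $L$ of $G$, we restrict the Haar measure of $G$ to $L$, and $A_L$ is a non-degenerate $C^*$-subalgebra of $A$.

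\begin{lem}
\label{lem:open}
Let $A$ be an absorbing quotient of $C^*(G)$.

\noindent
(a) For every open subgroup $L$ of $G$, the quotient $A_L$ of $C^*(L)$ is absorbing.

\noindent
(b) If $A$ has no tracial state, then $A_L$ has no tracial state for some $\sigma$-compact open subgroup $L$ of $G$.
\end{lem}
\begin{proof}
(a) Let $\rho$ be the unitary representation of $G$ given by a faithful non-degenerate representation of $A$. A representation $\pi$ of $L$ factors through $A_L$ if and only if $\pi\prec\rho|_L$, where $\prec$ denotes weak containment. Every representation $\sigma$ of $L$ is contained in $(\Ind_L^G\sigma)|_L$, as $L$ is open. So, $\pi\prec\rho|_L$ implies
$$\pi\otimes\sigma\prec(\rho\otimes\Ind_L^G\sigma)|_L\prec\rho|_L.$$

\noindent
(b) Fix a non-negative $f\in C_c(G)$ which does not vanish at the identity. Let $\CL$ be the family of $\sigma$-compact open subgroups containing the support of $f$. Suppose that $A_L$ has a tracial state for every $L\in\CL$, and put
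$$m(L):=\sup\{|\tau(u(f))|:\tau\text{ is a tracial state of }A_L\}.$$
Let $\tau$ be a tracial state of $A_L$, with GNS representation $\pi_\tau$. The function $|\tau|^2$ on $L$ is associated to $\pi_\tau\otimes\overline{\pi_\tau}$, so it defines a tracial state of $A_L$, by Item (a). Hence,
$$m(L)\geq\int_Lf(s)|\tau(s)|^2\,ds>0.$$
If $L\subseteq L'$, then $m(L')\leq m(L)$, by restriction of states. Furthermore, any countably many members of $\CL$ are contained in a single one. It follows that $m_0:=\inf_{L\in\CL}m(L)$ is attained, and so $m_0>0$.

For each $L\in\CL$, choose a tracial state $\tau_L$ of $A_L$ with $|\tau_L(u(f))|\geq m_0/2$, and extend it to a state of $A$. Let $\tau$ be a weak$^*$ cluster point of this net, where $\CL$ is directed by inclusion. Then $\tau$ is positive, $\tau(u(f))\neq0$, and $\tau$ is tracial on the dense subalgebra $\bigcup_{L\in\CL}A_L$. Normalizing $\tau$, we obtain a tracial state of $A$, which is a contradiction.
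\end{proof}

\begin{lem}
\label{lem:sum}
If $G$ is $\sigma$-compact, then every quotient $A$ of $C^*(G)$ is a $c_0$-direct sum of separable $C^*$-algebras.
\end{lem}
\begin{proof}
By the Kakutani--Kodaira theorem (see \cite[Theorem 2.B.6]{CH}), there is a compact normal subgroup $N$ of $G$ such that $G/N$ is metrizable. For $\sigma\in\widehat N$, let $p_\sigma\in M(A)$ be the image of the corresponding minimal central projection of $C^*(N)$. The $p_\sigma$ are mutually orthogonal, the sum of any subfamily converges strictly, and the total sum is $1$. The group $G$ acts on $\widehat N$ by conjugation, and $u_sp_\sigma u_s^*=p_{s\cdot\sigma}$. Thus, for every $G$-orbit $O$ in $\widehat N$, the projection $z_O:=\sum_{\sigma\in O}p_\sigma$ is central in $M(A)$, and $A$ is the $c_0$-direct sum of the algebras $z_OA$.

Let $\sigma\in O$. The map sending $s$ to the character of $s\cdot\sigma$ is continuous from $G$ to $L^2(N)$, and its range is an orthonormal set. As $G$ is $\sigma$-compact, $O$ is countable. The subgroup $N_O:=\bigcap_{\sigma\in O}\ker\sigma$ is compact and normal in $G$, and $N/N_O$ embeds in a countable product of unitary groups. Therefore, $G/N_O$ is an extension of a metrizable group by a metrizable group. It is then metrizable (see \cite[(5.38)]{HR}) and $\sigma$-compact, hence second countable. Since $u_sz_O=z_O$ for $s\in N_O$, the algebra $z_OA$ is a quotient of the separable algebra $C^*(G/N_O)$.
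\end{proof}

\section{A bimodule associated to a tracial state and a unitary representation}
\label{S4}

Let $A$ be an absorbing quotient of $C^*(G)$ with a tracial state $\tau$. The GNS space $\KH_\tau$ is a non-degenerate Hilbert $^*$-bimodule over $A$, and its cyclic unit vector $\Omega$ satisfies $x\cdot\Omega=\Omega\cdot x$ for all $x\in M(A)$.

We twist $\KH_\tau$ by a unitary representation $(\pi,\KH_\pi)$ of $G$, as was done with $L^2(G)$ in \cite{CJ}, \cite{B} and \cite[Section 5]{BN}. On $\KH:=\KH_\tau\otimes\KH_\pi$, set
$$u_s\cdot(\zeta\otimes\xi):=(u_s\cdot\zeta)\otimes\pi(s)\xi\quad\text{and}\quad(\zeta\otimes\xi)\cdot a:=(\zeta\cdot a)\otimes\xi,$$
for $s\in G$ and $a\in A$. The first formula defines a unitary representation of $G$, which factors through $A$ because $A$ is absorbing. So, $\KH$ is a non-degenerate Hilbert $^*$-bimodule over $A$. Its conjugation representation is
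\begin{equation}\label{eqt:conj}
c_\KH=c_{\KH_\tau}\otimes\pi.
\end{equation}

\begin{lem}
\label{lem:bimod}
If $(\xi_i)_{i\in\KI}$ is an almost-invariant net of unit vectors in $\KH_\pi$, then the unit vectors $\eta_i:=\Omega\otimes\xi_i$ form an almost-$\KK_A$-central net in $\KH$.
\end{lem}
\begin{proof}
For $f\in C_c(G)$, we have
$$\|u(f)\cdot\eta_i-\eta_i\cdot u(f)\|\leq\int_G|f(s)|\,\|\pi(s)\xi_i-\xi_i\|\,ds\to_i0.$$
By density and equicontinuity, $\|a\cdot\eta_i-\eta_i\cdot a\|\to_i0$ uniformly for $a$ in any norm-compact subset of $A$.

Let $K\subseteq M(A)$ be strictly compact, with norm bound $C$, and let $\epsilon>0$. Choose $e\in A$ with $\|\Omega-\Omega\cdot e\|\leq\epsilon$. Then $\|\eta_i-\eta_i\cdot e\|\leq\epsilon$ for all $i$, and so $\limsup_i\|\eta_i-e\cdot\eta_i\|\leq\epsilon$. For $x\in K$, write
$$x\cdot\eta_i-\eta_i\cdot x=x\cdot(\eta_i-e\cdot\eta_i)+(xe\cdot\eta_i-\eta_i\cdot xe)+(\eta_i\cdot xe-\eta_i\cdot x).$$
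The first term has norm at most $C\|\eta_i-e\cdot\eta_i\|$. The second tends to zero uniformly in $x$, as $Ke$ is norm-compact. Since $\Omega$ is central, the norm of the third is
$$\|\Omega\cdot xe-\Omega\cdot x\|=\|x\cdot(\Omega\cdot e-\Omega)\|\leq C\epsilon.$$
Thus, $\limsup_i\sup_{x\in K}\|x\cdot\eta_i-\eta_i\cdot x\|\leq2C\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

\section{Proofs of the results}
\label{S5}

\subsection{Proof of Theorem~\ref{thm:traceless}}
The zero algebra has no bimodule with a unit vector. For $A\neq\{0\}$, combine Proposition~\ref{prop:unif} and Lemma~\ref{lem:perm}(a).

\subsection{Proof of Theorem~\ref{thm:main}}
(a) By Lemma~\ref{lem:open}, there is a $\sigma$-compact open subgroup $L$ of $G$ such that $A_L$ is an absorbing quotient of $C^*(L)$ with no tracial state. By Proposition~\ref{prop:unital}, $A_L$ has no non-zero unital quotient. By Lemma~\ref{lem:sum}, $A_L$ is a $c_0$-direct sum of non-zero separable $C^*$-algebras. Each summand is a quotient of $A_L$, so it has neither a tracial state nor a non-zero unital quotient. It is therefore uniformly traceless, by Proposition~\ref{prop:unif}. Items (b) and (c) of Lemma~\ref{lem:perm} show that $A_L$, and then $A$, are uniformly traceless, and Item (a) of that lemma provides $K$. In particular, there is no almost-$\KK_A$-central net of unit vectors, and $(A,A_H)$ has strong Property $(T)$.

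\noindent
(b) One implication is Lemma~\ref{lem:conj}(b). Assume that $(A,A_H)$ has strong Property $(T)$. Let $(\xi_i)_{i\in\KI}$ be an almost-invariant net of unit vectors for a representation $\pi$ of $G$, and let $\KH$ and $\eta_i$ be as in Section~\ref{S4}. By Lemma~\ref{lem:bimod}, $\|\eta_i-P^{A_H}\eta_i\|\to_i0$. As $\Omega$ is fixed by $c_{\KH_\tau}$, Relations \eqref{eqt:conj} and \eqref{eqt:hull}, together with Lemma~\ref{lem:conj}(a), give
$$\sup_{h\in H}\|\pi(h)\xi_i-\xi_i\|=\sup_{h\in H}\|c_\KH(h)\eta_i-\eta_i\|\leq2\|\eta_i-P^{A_H}\eta_i\|\to_i0.$$
Hence, $(G,H)$ has uniform Property $(T)$.

\noindent
(c) If $(G,H)$ has Property $(T)$, then it has uniform Property $(T)$, by Lemma~\ref{lem:fd}. By Item (b), $(A,A_H)$ has strong Property $(T)$, and hence Property $(T)$.

Conversely, assume that $(A,A_H)$ has Property $(T)$, and let $\pi$ be a representation of $G$ with an almost-invariant net of unit vectors. By Lemmas~\ref{lem:bimod} and \ref{lem:conj}(a), the representation $c_{\KH_\tau}\otimes\pi$ has a non-zero $H$-invariant vector. We regard this vector as a Hilbert--Schmidt operator $T:\overline{\KH_\tau}\to\KH_\pi$ intertwining the two representations of $H$. Then $TT^*$ is a non-zero positive compact operator commuting with $\pi(H)$. Its eigenspace for a non-zero eigenvalue is finite dimensional and $H$-invariant. By Lemma~\ref{lem:fd}, $(G,H)$ has uniform Property $(T)$, and in particular Property $(T)$.

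\noindent
(d) Apply Items (a) and (c) with $H=G$.

\subsection{Proof of Theorem~\ref{thm:red}}
If $\pi\prec\lambda_G$, then $\pi\otimes\sigma\prec\lambda_G\otimes\sigma$, and $\lambda_G\otimes\sigma$ is a multiple of $\lambda_G$. So, $C^*_r(G)$ is an absorbing quotient of $C^*(G)$. In view of \eqref{eqt:KR}, Item (a) follows from Theorem~\ref{thm:main}(d), and Item (b) from Items (a) and (c) of Theorem~\ref{thm:main}.

\begin{remark}
If $G$ is not $\sigma$-compact, $H$ is not normal and $R(G)$ is open, then Theorem~\ref{thm:main}(b) still characterizes strong Property $(T)$ of $\big(C^*_r(G),C^*_r(H)\big)$. We do not know whether Property $(T)$ of this pair is equivalent to its strong version in that case. The corresponding question for the pair $(G,H)$ is left open in \cite[Section 2.2]{Cor}.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:examples}}
(a) Represent the Cuntz algebra $\mathcal{O}_2$ unitally on $\ell^2$. Put $\KL:=\ell^2\oplus\BC$, and let $q$ be the projection onto the second summand. Define
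$$A:=\big\{\big((b\oplus0)+k_n\big)_{n\geq1}:b\in\mathcal{O}_2,\ k_n\in\CK(\KL),\ \|k_n\|\to0\big\}\subseteq\prod_{n\geq1}\CB(\KL).$$
This is an extension of $\mathcal{O}_2$ by $\bigoplus_n\CK(\KL)$, so it is separable and nuclear. Neither the ideal nor the quotient has a tracial state, and hence $A$ has none. The coordinate representations of $A$ are non-degenerate; we denote their extensions to $M(A)$ by $x\mapsto x_n$.

Let $\KH$ be the direct sum of countably many copies of the space of Hilbert--Schmidt operators on $\KL$, with $A$ acting by coordinatewise multiplication on both sides. Let $\xi_n\in\KH$ be the unit vector $q$ in the $n$-th copy, and let $e\in A$ be the constant sequence $1-q$. For $x\in M(A)$, we have
$$\|x\cdot\xi_n-\xi_n\cdot x\|\leq\|(1-q)x_nq\|+\|qx_n(1-q)\|=\|(ex)_nq\|+\|q(xe)_n\|.$$
For $a\in A$, both $\|a_nq\|$ and $\|qa_n\|$ tend to zero, uniformly on norm-compact subsets of $A$. If $K\subseteq M(A)$ is strictly compact, this applies to $eK$ and $Ke$. So, $(\xi_n)_{n\geq1}$ is almost-$\KK_A$-central. However, $\KH^A=\{0\}$, since a central unit vector would define a tracial state.

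\noindent
(b) The group $\Gamma=SL_3(\BZ)$ has Property $(T)$. Being infinite and residually finite, it has a sequence $(\pi_n)_{n\geq1}$ of pairwise inequivalent finite dimensional irreducible unitary representations. Let $d_n$ be the dimension of $\pi_n$ and put $B_n:=M_{d_n}(\BC)\otimes M_2(\BC)$. Consider
$$\rho:=(\pi_n\otimes1)_{n\geq1}:C^*(\Gamma)\to\prod_nB_n,\qquad J:=\bigoplus_nB_n,\qquad A:=\rho(C^*(\Gamma))+J,$$
where $J$ is the $c_0$-direct sum. Then $A$ is a separable unital $C^*$-algebra. Let $z_n\in J$ be the unit of $B_n$. Each $\pi_n$ is a closed point of $\widehat\Gamma$, being finite dimensional, and it is isolated because $\Gamma$ has Property $(T)$ (see \cite[Theorem 1.2.5]{BHV}). So, $C^*(\Gamma)$ has a central projection which is $1$ in $\pi_n$ and $0$ in all other irreducible representations. It follows that $z_n\in\rho(C^*(\Gamma))$.

Let $\KH$ be a non-degenerate Hilbert $^*$-bimodule over $A$ with an almost-$\KK_A$-central net of unit vectors. Property $(T)$ of $\Gamma$, applied to the conjugation representation, gives a non-zero vector $\xi$ commuting with $\rho(C^*(\Gamma))$. In particular, $z_n\cdot\xi=\xi\cdot z_n$ for all $n$. If all these vectors are zero, then $J$ annihilates $\xi$ on both sides, and $\xi\in\KH^A$. Otherwise, some $z_n\cdot\KH\cdot z_n$ is a non-zero unital bimodule over the matrix algebra $B_n$. It is then a multiple of $L^2(B_n,\mathrm{tr})$, and has a non-zero $B_n$-central vector. This vector is $A$-central, as $A$ acts on it through $z_nA=B_n$. Thus, $A$ has Property $(T)$.

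Finally, consider the bimodule $\KH:=\bigoplus_nL^2(B_n,\mathrm{tr})$, where the traces are normalized, and the unit vectors $\xi_n:=1\otimes\mathrm{diag}(1,-1)\in L^2(B_n,\mathrm{tr})$. For $a=\rho(b)+j$, with $b\in C^*(\Gamma)$ and $j=(j_n)_n\in J$, one has
$$\|a\cdot\xi_n-\xi_n\cdot a\|\leq2\|j_n\|\to0.$$
As $A$ is unital, $(\xi_n)_{n\geq1}$ is almost-$\KK_A$-central. Every vector in $\KH^A$ is a scalar in each summand, so $P^A\xi_n=0$ for all $n$. Hence, $A$ does not have strong Property $(T)$.

\begin{thebibliography}{99}

\bibitem{B} B. Bekka, Property (T) for $C^*$-algebras, Bull. London Math. Soc. \textbf{38} (2006), 857--867.

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, New Math. Monogr. 11, Cambridge Univ. Press, 2008.

\bibitem{BN} B. Bekka and C.-K. Ng, Property $(T)$ for locally compact groups and $C^*$-algebras, arXiv:1803.10933.

\bibitem{BV} M.E.B. Bekka and A. Valette, Kazhdan's property (T) and amenable representations, Math. Z. \textbf{212} (1993), 293--299.

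\bibitem{BG} N.P. Brown and E.P. Guentner, New $C^*$-completions of discrete groups and related spaces, Bull. London Math. Soc. \textbf{45} (2013), 1181--1193.

\bibitem{CJ} A. Connes and V. Jones, Property T for von Neumann algebras, Bull. London Math. Soc. \textbf{17} (1985), 57--62.

\bibitem{Cor} Y. de Cornulier, Relative Kazhdan property, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), 301--333.

\bibitem{CH} Y. Cornulier and P. de la Harpe, \emph{Metric geometry of locally compact groups}, EMS Tracts Math. 25, European Math. Soc., 2016.

\bibitem{FSW} B.E. Forrest, N. Spronk and M. Wiersma, Existence of tracial states on reduced group $C^*$-algebras, arXiv:1706.05354.

\bibitem{Haa} U. Haagerup, Quasitraces on exact $C^*$-algebras are traces, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{36} (2014), 67--92.

\bibitem{HR} E. Hewitt and K.A. Ross, \emph{Abstract harmonic analysis I}, 2nd ed., Springer, 1979.

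\bibitem{Jol} P. Jolissaint, On Property (T) for pairs of topological groups, Enseign. Math. (2) \textbf{51} (2005), 31--45.

\bibitem{KLQ} S. Kaliszewski, M.B. Landstad and J. Quigg, Exotic group $C^*$-algebras in noncommutative duality, New York J. Math. \textbf{19} (2013), 689--711.

\bibitem{Kaz} D. Kazhdan, Connection of the dual space of a group with the structure of its closed subgroups, Funct. Anal. Appl. \textbf{1} (1967), 63--65.

\bibitem{KR} M. Kennedy and S. Raum, Traces on reduced group $C^*$-algebras, Bull. London Math. Soc. \textbf{49} (2017), 988--990; arXiv:1706.05903.

\bibitem{LN} C.-W. Leung and C.-K. Ng, Property $(T)$ and strong property $(T)$ for unital $C^*$-algebras, J. Funct. Anal. \textbf{256} (2009), 3055--3070.

\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem{Ng-T} C.-K. Ng, Property $T$ for general $C^*$-algebras, Math. Proc. Cambridge Philos. Soc. \textbf{156} (2014), 229--239.

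\bibitem{Ng-amen} C.-K. Ng, Strictly amenable representations of reduced group $C^*$-algebras, Int. Math. Res. Not. (2015), 7853--7860.

\bibitem{OPR} E. Ortega, F. Perera and M. R{\o}rdam, The corona factorization property, stability, and the Cuntz semigroup of a $C^*$-algebra, Int. Math. Res. Not. (2012), 34--66; arXiv:0903.2917.

\bibitem{Tak} M. Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\end{thebibliography}

\end{document}
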